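\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cj}{\mathcal{C}}
\newcommand{\Dzero}{\mathcal{D}}
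\newcommand{\Drat}{\mathcal{D}_{\mathrm{rat}}}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A Short Proof of the Structure Theorem for Level Sets of\\ Multiplicative Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bergelson, Ku\l aga-Przymus, Lema\'nczyk and Richter showed that a level set of a multiplicative function, if it has positive density, is Gowers uniform relative to a level set of an almost periodic multiplicative function. Their proof rests on a theorem of Ruzsa and on the theorem of Frantzikinakis and Host that aperiodic multiplicative functions are uniform, which in turn rests on the inverse theorem for the Gowers norms and on equidistribution in nilmanifolds. We give a short proof that assumes none of these results. Its main inputs are Hal\'asz's mean value theorem, the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality. On the way we reprove the theorem of Frantzikinakis and Host without nilsequences. We also determine the exact range of validity of the uniqueness clause of the structure theorem.
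\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

The purpose of this paper is to derive the structure theorem of \cite{BKLR} from classical tools of multiplicative number theory and additive combinatorics.

A function $f\colon\N\to\C$ is \emph{multiplicative} if $f(1)=1$ and $f(mn)=f(m)f(n)$ whenever $\gcd(m,n)=1$. We write $\cm$ for the class of multiplicative functions with $|f|\leq1$. The \emph{level sets} of $f$ are the sets $E(f,z):=\{n\in\N:f(n)=z\}$, $z\in\C$, and we call $E(f,0)$ its \emph{zero set}. The family of all level sets of all multiplicative functions, bounded or not, is denoted by $\Dzero$. The theorem describes members of $\Dzero$ through one notion of structure and one of randomness.

\begin{Definition}[cf.\ \cite{BKLR}]
A bounded function $f\colon\N\to\C$ is \emph{(Besicovitch) rationally almost periodic} if it can be approximated arbitrarily well by periodic functions in the seminorm $\|f\|_B:=\limsup_{N\to\infty}\frac1N\sum_{n\leq N}|f(n)|$. The family of level sets of rationally almost periodic multiplicative functions is denoted by $\Drat$.
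\end{Definition}

Let $[N]:=\{1,\dots,N\}$ and let $\cj$ denote complex conjugation. For $h=(h_1,\dots,h_s)$ put
\[
\Delta_hf(x):=\prod_{\omega\in\{0,1\}^s}\cj^{|\omega|}f(x+\omega\cdot h),\qquad |\omega|:=\omega_1+\dots+\omega_s.
\]

\begin{Definition}[cf.\ \cite{Gowers,BKLR}]
The \emph{Gowers seminorm} $\|f\|_{U^s_{[N]}}$ is the $2^s$-th root of the average of $\Delta_hf(n)$ over those $(n,h)\in\Z\times\Z^s$ for which all the points $n+\omega\cdot h$ lie in $[N]$. A bounded function $f$ is \emph{uniform} if $\|f\|_{U^s_{[N]}}\to0$ as $N\to\infty$ for every $s\geq1$.

A set $E$ is \emph{uniform relative to} $R\subset\N$ if $E\subset R$, the natural densities $d(E)$ and $d(R)$ exist, and $d(R)1_E-d(E)1_R$ is uniform. When $R=\N$ we just say that $E$ is \emph{uniform}.
\end{Definition}

\begin{Example}
The set where the M\"obius function equals $1$ is uniform relative to the squarefree numbers. The set $\mathcal O$ where the Liouville function equals $-1$ is uniform.
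\end{Example}

\begin{Maintheorem}[Structure theorem for $\Dzero$; cf.\ {\cite[Theorem A]{BKLR}}]\label{thm:A}
Let $E\in\Dzero$ have positive upper density.
\begin{enumerate}
\item[\rm(i)] There is $R\in\Drat$ such that $E$ is uniform relative to $R$. In particular, $d(E)$ exists.
\item[\rm(ii)] Suppose $d(E)\neq1$. Then $R$ is unique, unless $E$ is uniform and $1\notin E$. In that case the possible sets $R$ are exactly $\N$ and the zero sets of density $1$ that contain $E$.
\end{enumerate}
\end{Maintheorem}

\begin{Remark}
In the arXiv version of \cite{BKLR}, uniqueness is asserted whenever $d(E)\neq1$. That assertion is false as it stands. The function $1_{\{1\}}$ is multiplicative and $\|1_{\{1\}}\|_B=0$, so $\N\setminus\{1\}\in\Drat$. The set $\mathcal O$ has density $\frac12$ and is uniform relative to both $\N$ and $\N\setminus\{1\}$. (The argument in \cite[Subsection 4.3]{BKLR} applies to $R$ a lemma that requires $d(R)<1$.) The same two sets work for any uniform $E$ with $1\notin E$, so part (ii) gives uniqueness in every case in which the original assertion is true.
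\end{Remark}

The proof in \cite{BKLR} uses Ruzsa's theorem on concentration groups \cite{Ruzsa} and the Daboussi--Delange description of almost periodic multiplicative functions \cite{DD}. It then modifies $f$ one prime power at a time, to reach a situation covered by the next theorem. Call $f$ \emph{aperiodic} if $\sum_{n\leq N,\,n\equiv r\bmod q}f(n)=o(N)$ for all $q,r\in\N$.

\begin{Maintheorem}[Frantzikinakis and Host \cite{FH}]\label{thm:B}
Every aperiodic $f\in\cm$ is uniform.
\end{Maintheorem}

Most of the depth of Theorem \ref{thm:A} lies here. The proof in \cite{FH} combines the Green--Tao--Ziegler inverse theorem \cite{GTZ}, the factorization theorem for polynomial orbits on nilmanifolds \cite{GTorbits}, and a delicate new equidistribution result. The earlier treatment of the M\"obius function \cite{GTmob,GTZ} also goes through nilsequences. We therefore prove Theorem \ref{thm:B} as well; we are not aware of a previous proof that avoids the inverse theorem.

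There are two ideas. The first gives Theorem \ref{thm:B}. If the $U^{s+2}$-norm of $f$ is large, then for many $h=(h_1,\dots,h_s)$ the function $\Delta_hf$ has a large Fourier coefficient at some frequency $\xi(h)$. An inverse theorem would describe $\xi$ completely. We need only know how it scales. Up to terms of lower order, sumset estimates show that dilating $h$ by $p$ multiplies $\xi$ by $p^s$, while multiplicativity shows that $p\xi(p\,\cdot)$ and $q\xi(q\,\cdot)$ agree for two distinct primes $p,q$. Since $p^{s+1}\neq q^{s+1}$, the function $\xi$ is itself of lower order, and so the $U^{s+1}$-norm of $f$ is large.

The second idea gives Theorem \ref{thm:A}. We write $1_E$ as an integral of the functions $\gamma\circ f$, where $\gamma$ runs over the characters of the group of values of $f$. The characters for which $\gamma\circ f$ is pretentious form an open subgroup. The integral over this subgroup is a multiple of $1_R$, and the rest is uniform. This replaces both Ruzsa's theorem and the modifications of $f$.

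Several ingredients are borrowed. The frequency function $\xi$ and the use of additive quadruples to study it are due to Gowers \cite{Gowers}. Lowering the degree of a Gowers norm by showing that $\xi$ is of lower order is the method of Peluse \cite{Peluse} and of Peluse and Prendiville \cite{PP}, and Lemma \ref{lem:CS} is a form of their dual--difference interchange. Comparing the dilates by two primes goes back to Daboussi and K\'atai \cite{Katai}. It also drives \cite{FH}, where the reduction from $U^s$ to $U^2$ is carried out on nilmanifolds. Expansion in characters is a standard device in value distribution (cf.\ \cite{Elliott,Ruzsa}), used for roots of unity in \cite{FH2,BKLR}. Integrals over multiplicative functions are split into pretentious and aperiodic parts in \cite{FKM,Fra}. Finally, the shape $E(f^k,z^k)$ of the set $R$ and the outline of the uniqueness argument come from \cite{BKLR}.

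\paragraph{Structure of the paper:}
Section \ref{sec:prelim} states the results we quote and proves some simple lemmas. Theorem \ref{thm:B} is proved in Section \ref{sec:uniform} and Theorem \ref{thm:A} in Section \ref{sec:structure}. A reader who takes Theorem \ref{thm:B} as known can skip Subsection \ref{sub:tools} and Section \ref{sec:uniform}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $e(x):=e^{2\pi ix}$, the letter $\chi$ denotes a Dirichlet character, and $\E$ denotes an average over a finite set. A set $T$ of primes is \emph{thin} if $\sum_{p\in T}1/p<\infty$.

\subsection{Multiplicative functions and Hal\'asz's theorem}

For $f,g\in\cm$ let $\D(f,g)^2:=\sum_p\frac1p\big(1-\Re f(p)\ov{g(p)}\big)$, the sum being over the primes. We use the triangle inequalities (see \cite{GS})
\begin{equation}\label{eq:triangle}
\D(f,g)\leq\D(f,h)+\D(h,g),\qquad \D(f_1f_2,g_1g_2)\leq\D(f_1,g_1)+\D(f_2,g_2).
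\end{equation}
Call $f\in\cm$ \emph{pretentious} if $\D(f,\chi n^{it})<\infty$ for some $\chi$ and some $t\in\R$. The number $t$ is then determined by $f$. This follows from \eqref{eq:triangle} and the classical fact that $\D(\chi,n^{it})=\infty$ for $t\neq0$, which holds because $L(\cdot,\chi)$ has no pole at $1+it$.

\begin{Theorem}[Hal\'asz; see {\cite[Theorem 6.3]{Elliott}}]\label{thm:halasz}
If $f\in\cm$ and $\D(f,n^{it})=\infty$ for all $t\in\R$, then $\sum_{n\leq N}f(n)=o(N)$.
\end{Theorem}

\begin{Corollary}[cf.\ \cite{Delange}]\label{cor:aperiodic}
If $f\in\cm$ is not pretentious, then it is aperiodic.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:halasz}, $f\chi$ has mean zero for every $\chi$. Fix $q,r$ and write $n=ab$, where $\gcd(b,q)=1$ and every prime factor of $a$ divides $q$. For fixed $a$, the indicator of the conditions $\gcd(b,q)=1$, $ab\equiv r\bmod q$ is a linear combination of the functions $\chi(b)$ with $\chi$ of modulus $q$. So each $a$ contributes $o(N)$ to $\sum_{n\leq N,\,n\equiv r\bmod q}f(n)$. It also contributes at most $N/a$ in modulus, and $\sum_a1/a<\infty$. Dominated convergence finishes the proof.
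\end{proof}

\subsection{Almost periodic functions}

\begin{Definition}
A function $g\in\cm$ is \emph{tame} if there is $\chi$ such that $g(p)=\chi(p)$ for all primes outside a thin set. A \emph{tame set} is a level set of a tame function.
\end{Definition}

\begin{Lemma}\label{lem:tame}
\begin{enumerate}
\item[\rm(a)] Tame functions and indicators of tame sets are rationally almost periodic. In particular, a tame set belongs to $\Drat$ and has a density.
\item[\rm(b)] If $R_1,R_2$ are tame sets and $d(R_1\triangle R_2)=0$, then $R_1=R_2$.
\item[\rm(c)] The zero set of a multiplicative function belongs to $\Drat$, and it is tame or has density $1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Given a thin set $T$, let $B:=T\cup\{p^j:p\text{ prime},\ j\geq2\}$ and $\tau(y):=\sum_{b\in B,\,b>y}1/b$. Then $\tau(y)\to0$, and the integers divisible by some $b\in B$ with $b>y$ form a set $X_y$ of upper density at most $\tau(y)$.

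(a) Let $g(p)=\chi(p)$ for $p\notin T$. Take $n\notin X_y$ and put $a:=\gcd(n,y!)$. Every power of a prime $p\leq y$ that divides $n$ is at most $y$, so it divides $a$. Hence $n/a$ is coprime to $a$, and it is a product of distinct primes outside $T$. Thus $g(n)=g(a)\chi(n/a)$. The right side is a periodic function of $n\in\N$. So $g$ agrees with a periodic function outside $X_y$, and the same follows for the indicator of any level set of $g$. Let $y\to\infty$.

(b) Let $R_i$ be a level set of $g_i$, where $g_i(p)=\chi_i(p)$ for $p\notin T$. Suppose $n_0\in R_1\triangle R_2$. Choose $y$ larger than $n_0$ and both moduli, with $\tau(y)<1$. Let $S$ consist of those $m\equiv1\bmod y!$ that have no divisor in $B$. Only elements of $B$ that are coprime to $y!$, and hence larger than $y$, have to be sieved out. So the lower density of $S$ is at least $(1-\tau(y))/y!-\tau(y')$ for every $y'>y$, and is therefore positive. For $m\in S$ we have $g_i(n_0m)=g_i(n_0)\chi_i(m)=g_i(n_0)$. Thus $n_0S\subset R_1\triangle R_2$, a contradiction.

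(c) The zero set of $f$ is that of $g:=1_{\{f\neq0\}}\in\cm$. If $\{p:g(p)=0\}$ is thin, then $g$ is tame. Otherwise $\|g\|_B=0$ by Theorem \ref{thm:halasz}, so $g$ is rationally almost periodic and its zero set has density $1$.
\end{proof}

\subsection{Uniform functions}\label{sub:uniform}

For $F$ on $G=\Z/M\Z$ put $\|F\|_{U^s}^{2^s}:=\E_{x\in G,\,h\in G^s}\Delta_hF(x)$ and $\widehat F(\eta):=\E_xF(x)e_M(\eta x)$, where $e_M(x):=e(x/M)$. The following facts are standard (see \cite{Gowers} and \cite[Appendix B]{GTlin}). The $\|\cdot\|_{U^s}$ are seminorms that increase with $s$, and
\begin{equation}\label{eq:gowers}
\|F\|_{U^{s+1}}^{2^{s+1}}=\E_{h\in G^s}\big|\widehat{\Delta_hF}(0)\big|^2,\qquad
\|F\|_{U^{s+2}}^{2^{s+2}}=\E_{h\in G^s}\sum_{\eta\in G}\big|\widehat{\Delta_hF}(\eta)\big|^4 .
\end{equation}
Given $N$, fix a prime $M\in(2N,4N]$. For $f\colon\N\to\C$ let $f_N\colon G\to\C$ equal $f$ on $[N]$ and $0$ elsewhere. Then $\|f\|_{U^s_{[N]}}=\|f_N\|_{U^s}/\|1_{[N]}\|_{U^s}$, and the denominator lies in $[\frac14,1]$. So a bounded $f$ is uniform if and only if $\|f_N\|_{U^s}\to0$ for all $s$. In particular, the indicator of a set of density zero is uniform.

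\begin{Lemma}\label{lem:orth}
If $v$ is uniform and $g$ is rationally almost periodic, then $vg$ has mean zero.
\end{Lemma}

\begin{proof}
By approximation and linearity we may take $g(n)=e(n\alpha)$. Then
\[
\Big|\frac1N\sum_{n\leq N}v(n)g(n)\Big|=\|vg\|_{U^1_{[N]}}\leq4\|vg\|_{U^2_{[N]}}=4\|v\|_{U^2_{[N]}}\to0.\qedhere
\]
\end{proof}

\subsection{Sumset estimates and K\'atai's criterion}\label{sub:tools}

In the next two theorems $\Gamma$ is a finite nonempty subset of an abelian group, and $j\Gamma$ is its $j$-fold sumset.

\begin{Theorem}[Balog--Szemer\'edi--Gowers; see {\cite[Section 2.5]{TV}}]\label{thm:BSG}
For each $c>0$ there is $K$ with the following property. If $x_1-x_2=x_3-x_4$ has at least $c|\Gamma|^3$ solutions in $\Gamma$, then some $\Gamma'\subset\Gamma$ satisfies $|\Gamma'|\geq|\Gamma|/K$ and $|\Gamma'-\Gamma'|\leq K|\Gamma'|$.
\end{Theorem}

\begin{Theorem}[Pl\"unnecke--Ruzsa; see {\cite[Section 6.5]{TV}}]\label{thm:PR}
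If $|\Gamma-\Gamma|\leq K|\Gamma|$, then $|j\Gamma-k\Gamma|\leq K^{j+k}|\Gamma|$ for all $j,k\in\N$.
\end{Theorem}

We include the usual proof of the following criterion.

\begin{Lemma}[K\'atai \cite{Katai}; cf.\ \cite{FH}]\label{lem:katai}
For each $\delta>0$ there is $C$ with the following property. Let $N\geq C$, $f\in\cm$, $|\Phi|\leq1$ and $|\sum_{n\leq N}f(n)\Phi(n)|\geq\delta N$. Then there are primes $p<q\leq C$ for which $S_{p,q}:=\sum_{n\leq N/q}\Phi(pn)\ov{\Phi(qn)}$ satisfies $|S_{p,q}|\geq N/C$.
\end{Lemma}

\begin{proof}
Choose $y\in\N$ so that $L:=\sum_{p\leq y}1/p$ satisfies $\delta L\geq\sqrt{2L}+1+\sqrt{L+2}$, and put $C:=y^2$. Let $w(n)$ count the primes $p\leq y$ that divide $n$. Expanding the square gives $\sum_{n\leq N}(w(n)-L)^2\leq NL+2Ly\leq2NL$. By Cauchy--Schwarz,
\[
\delta LN\leq\sqrt{2L}\,N+\Big|\sum_{p\leq y}\sum_{n\leq N/p}f(pn)\Phi(pn)\Big|.
\]
Replacing $f(pn)$ by $f(p)f(n)$ costs at most $2N\sum_pp^{-2}\leq N$. Cauchy--Schwarz in the variable $n\leq N$ now yields
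\[
\sqrt{L+2}\,N\leq\sqrt N\Big(NL+2\sum_{p<q\leq y}|S_{p,q}|\Big)^{1/2}.
\]
Hence $\sum_{p<q\leq y}|S_{p,q}|\geq N$, and the sum has at most $C$ terms.
\end{proof}

\section{The uniformity theorem for aperiodic functions}\label{sec:uniform}

In this section $s\geq1$ and $\delta>0$ are fixed, and $G=\Z/M\Z$ with $M$ a prime that is large in terms of $s$ and $\delta$. Implied constants may depend on $s$ and $\delta$. A subset of a power of $G$ is \emph{dense} if it contains a proportion $\gg1$ of the points.

\subsection{Boxes and split functions}

For $a,a'\in G^s$ and $\omega\in\{0,1\}^s$, let $a^\omega$ be the point whose $i$-th coordinate is $a_i$ if $\omega_i=0$ and $a_i'$ if $\omega_i=1$. For $\phi\colon G^s\to G$ put
\[
\square(a,a'):=\{a^\omega:\omega\in\{0,1\}^s\},\qquad \partial\phi(a,a'):=\sum_\omega(-1)^{|\omega|}\phi(a^\omega).
\]

\begin{Definition}
A function $\phi\colon G^s\to G$ is \emph{split on} $A\subset G^s$ if it agrees on $A$ with a sum $\psi_1+\dots+\psi_s$, where $\psi_i\colon G^s\to G$ does not depend on the $i$-th coordinate.
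\end{Definition}

This is what ``of lower order'' meant in the introduction. The functions split on $A$ form a vector space over the field $G$. If $\phi$ is split on $A$, then $\partial\phi(a,a')=0$ whenever $\square(a,a')\subset A$. Conversely, for fixed $a'\in G^s$ and $\theta\in G$, the function $\phi$ is split on $\{a:\partial\phi(a,a')=\theta\}$, because each $a^\omega$ with $\omega\neq0$ omits a coordinate of $a$.

\begin{Lemma}\label{lem:CS}
Let $A\subset G^s$ and $\phi\colon G^s\to G$, and let $F_\omega\colon G\to\C$, $\omega\in\{0,1\}^s$, be bounded by $1$. Then
\[
\bigg(\E_a1_A(a)\Big|\E_xe_M(\phi(a)x)\prod_\omega F_\omega(x+\omega\cdot a)\Big|\bigg)^{2^s}
\leq\E_{a,a'}1_{\square(a,a')\subset A}\Big|\widehat{\Delta_{a-a'}F_0}\big(\partial\phi(a,a')\big)\Big|.
\]
In particular (take $\phi=0$, $F_\omega=1$), if $A$ is dense then so is $\{(a,a'):\square(a,a')\subset A\}$.
\end{Lemma}

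\begin{proof}
Substitute $x=y-\sigma(a)$, where $\sigma(a):=a_1+\dots+a_s$. If $\omega_i=1$, then $F_\omega(y-\sigma(a)+\omega\cdot a)$ does not depend on $a_i$. The expression in large brackets therefore equals
\[
\E_y\E_aH_y(a)\prod_{i=1}^sb_{y,i}(a),\qquad H_y(a):=c(a)1_A(a)e_M(\phi(a)y)F_0(y-\sigma(a)),
\]
where $|c(a)|=1$, $|b_{y,i}|\leq1$ and $b_{y,i}$ does not depend on $a_i$. Apply H\"older's inequality in $y$, and then Cauchy--Schwarz $s$ times, the $i$-th application doubling $a_i$ and removing $b_{y,i}$. This bounds the $2^s$-th power of the expression by $\E_{a,a'}\E_y\prod_\omega\cj^{|\omega|}H_y(a^\omega)$. Since $\sigma(a^\omega)=\sigma(a)-\omega\cdot(a-a')$, the product is
\[
1_{\square(a,a')\subset A}\;e_M\big(\partial\phi(a,a')y\big)\,\Delta_{a-a'}F_0(y-\sigma(a)),
\]
up to a unimodular factor independent of $y$. Averaging over $y$ gives the claim.
\end{proof}

\subsection{Frequencies under dilation}

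The next lemma holds for arbitrary bounded functions. Note that $A$ does not depend on $p$.

\begin{Lemma}\label{lem:dilation}
Let $F\colon G\to\C$ satisfy $|F|\leq1$ and $\|F\|_{U^{s+2}}\geq\delta$. Then there are a dense set $A\subset G^s$ and a function $\xi\colon G^s\to G$ such that:
\begin{enumerate}
\item[\rm(a)] $|\widehat{\Delta_hF}(\xi(h))|\gg1$ for all $h\in A$;
\item[\rm(b)] for all $p\in\N$ and $h,u\in G^s$, the set $\{a\in G^s:\square(h+pa,u+a)\subset A\}$ can be partitioned into $O_p(1)$ parts, on each of which $a\mapsto\xi(h+pa)-p^s\xi(u+a)$ is split.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\xi(h)$ be a point where $|\widehat{\Delta_hF}|$ is largest. By \eqref{eq:gowers} and Parseval's identity, $\E_h|\widehat{\Delta_hF}(\xi(h))|^2\geq\delta^{2^{s+2}}$. So (a) holds on a dense set $A_0$. We construct dense sets $A_0\supset A_1\supset\dots\supset A_s=:A$, treating one coordinate direction at a time.

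Suppose $A_{i-1}$ has density $\alpha\gg1$. Consider the lines $L$ parallel to the $i$-th axis with $|A_{i-1}\cap L|\geq\alpha M/2$; they cover at least half of $A_{i-1}$. Identify such a line with $G$ through its $i$-th coordinate $t$, and let $\Gamma\subset G^2$ be the graph of $\xi$ over $A_{i-1}\cap L$. For $h\in L$ we have $\Delta_hF=\Delta_tF_L$, where $F_L$ is obtained by differencing $F$ by the other $s-1$ coordinates. So (a) and Lemma \ref{lem:CS} in dimension one give
\[
\sum_{(b,\eta)\in G^2}r(b,\eta)\,\big|\widehat{\Delta_bF_L}(\eta)\big|\gg M^2,
\]
where $r(b,\eta)$ counts the representations of $(b,\eta)$ as a difference of two elements of $\Gamma$. Parseval's identity gives $\sum_{b,\eta}|\widehat{\Delta_bF_L}(\eta)|^2\leq M$, whence $\sum r(b,\eta)^2\gg M^3\geq|\Gamma|^3$. By Theorem \ref{thm:BSG} there is $\Gamma_L\subset\Gamma$ with $|\Gamma_L|\gg M$ and $|\Gamma_L-\Gamma_L|\ll|\Gamma_L|$. Let $A_i$ consist of the points lying under the graphs $\Gamma_L$. It is dense.

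Now let $L$ be any line that is parallel to an axis and meets $A$. The graph of $\xi$ over $A\cap L$ lies in $\Gamma_L$. For $c\in G$ put
\[
V_{L,c}:=\{\xi(t)-p\xi(t'):t,t'\in A\cap L,\ t-pt'=c\}.
\]
Since $\Gamma_L$ is a graph, the set $\Gamma_L+(\{c\}\times V_{L,c})$ has exactly $|\Gamma_L||V_{L,c}|$ elements. It lies in the sumset $2\Gamma_L-p\Gamma_L$, so $|V_{L,c}|=O_p(1)$ by Theorem \ref{thm:PR}. Fix an enumeration of each $V_{L,c}$.

To prove (b), let $w_i$ be the point that agrees with $h+pa$ in the first $i$ coordinates and with $u+a$ in the others. For the $a$ under consideration, all $w_i$ lie in $A$. We have
\[
\xi(h+pa)-p^s\xi(u+a)=\sum_{i=1}^sp^{s-i}\big(\xi(w_i)-p\xi(w_{i-1})\big).
\]
The points $w_i$ and $w_{i-1}$ lie on a line $L$ parallel to the $i$-th axis, and $L$ does not depend on $a_i$. Their $i$-th coordinates $t=h_i+pa_i$ and $t'=u_i+a_i$ satisfy $t-pt'=h_i-pu_i=:c_i$. So the $i$-th bracket belongs to $V_{L,c_i}$. Partition the points $a$ according to the positions of the $s$ brackets in the enumerations. There are $O_p(1)$ parts, and on each part the $i$-th bracket is determined by $L$, hence by the coordinates of $a$ other than $a_i$.
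\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{Proposition}\label{prop:lower}
Let $f\in\cm$, let $N$ be large in terms of $s\geq 1$ and $\delta$, and let $F:=f_N$ be as in Subsection \ref{sub:uniform}. If $\|F\|_{U^{s+2}}\geq\delta$, then $\|F\|_{U^{s+1}}\gg1$.
\end{Proposition}

\begin{proof}
Take $A$ and $\xi$ from Lemma \ref{lem:dilation}. We will show that $\xi$ is split on a dense subset of $A$.

\emph{Step 1: using multiplicativity.} Choose unimodular $c(h)$ with $c(h)\widehat{\Delta_hF}(\xi(h))\geq0$. For $u\in G^s$ define
\[
\Phi_u(x):=\E_h1_{\square(h,u)\subset A}\;c(h)\,e_M(\xi(h)x)\prod_{\omega\neq0}\cj^{|\omega|}F(x+\omega\cdot h).
\]
Then $|\Phi_u|\leq1$. By Lemma \ref{lem:dilation}(a) and the last assertion of Lemma \ref{lem:CS},
\[
\E_u\E_xF(x)\Phi_u(x)=\E_{u,h}1_{\square(h,u)\subset A}\big|\widehat{\Delta_hF}(\xi(h))\big|\gg1.
\]
So $|\sum_{n\leq N}f(n)\Phi_u(n)|\gg N$ for a dense set of $u$. By Lemma \ref{lem:katai} and the pigeonhole principle, there are primes $p<q\ll1$, independent of $u$, such that
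\[
\E_u\Big|\E_x1_I(x)\Phi_u(px)\ov{\Phi_u(qx)}\Big|\gg1,\qquad I:=\{1,\dots,\lfloor N/q\rfloor\}\subset G.
\]
Expanding $\Phi_u$ and using the triangle inequality, we get
\begin{multline*}
\E_{h,k,u}1_{\square(h,u)\cup\square(k,u)\subset A}\Big|\E_x1_I(x)\,e_M\big((p\xi(h)-q\xi(k))x\big)\\
\times\prod_{\omega\neq0}\cj^{|\omega|}\Big(F(px+\omega\cdot h)\ov{F(qx+\omega\cdot k)}\Big)\Big|\gg1.
\end{multline*}

\emph{Step 2: comparing the two dilates.} The last average is unchanged by the substitution $(h,k,u)\mapsto(h+pa,k+qa,u+a)$, for any $a\in G^s$. Average over $a$, and then fix $h,k,u$ for which the average over $a$ is $\gg1$. Put
\begin{gather*}
B:=\{a:\square(h+pa,u+a)\cup\square(k+qa,u+a)\subset A\},\qquad \phi(a):=p\xi(h+pa)-q\xi(k+qa),\\
F_0:=1_I,\qquad F_\omega(y):=\cj^{|\omega|}\Big(F(py+\omega\cdot h)\ov{F(qy+\omega\cdot k)}\Big)\quad(\omega\neq0).
\end{gather*}
Since $px+\omega\cdot(h+pa)=p(x+\omega\cdot a)+\omega\cdot h$, and likewise for $q$ and $k$, we have
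\[
\E_a1_B(a)\Big|\E_xe_M(\phi(a)x)\prod_\omega F_\omega(x+\omega\cdot a)\Big|\gg1.
\]
By Lemma \ref{lem:CS}, there is a dense set of pairs $(a,a')$ with $\square(a,a')\subset B$ and
\[
\big|\widehat{\Delta_{a-a'}1_I}\big(\partial\phi(a,a')\big)\big|\gg1.
\]
As $|I|<M/2$, any intersection of translates of $I$ is an interval of $G$ or is empty. Summing a geometric series, we see that $\partial\phi(a,a')$ is congruent to an integer of size $O(1)$ for these pairs. By the pigeonhole principle we may fix this integer and also $a'$. Hence $\phi$ is split on a dense set $B'\subset B$.

\emph{Step 3: conclusion.} Apply Lemma \ref{lem:dilation}(b) to $(p,h,u)$ and to $(q,k,u)$. Since $p,q\ll1$, there is a dense set $B''\subset B'$ on which both brackets on the right side of the identity
\begin{align*}
(p^{s+1}-q^{s+1})\,\xi(u+a)=\phi(a)&-p\big(\xi(h+pa)-p^s\xi(u+a)\big)\\
&+q\big(\xi(k+qa)-q^s\xi(u+a)\big)
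\end{align*}
are split. The integer $p^{s+1}-q^{s+1}$ is nonzero and $O(1)$, so it is invertible modulo the large prime $M$. Therefore $\xi$ is split on the dense set $A':=u+B''\subset A$, and $\partial\xi$ vanishes on all boxes in $A'$. Apply Lemma \ref{lem:CS} once more, to $A'$, $\xi$ and the functions $\cj^{|\omega|}F$. Together with Lemma \ref{lem:dilation}(a), Cauchy--Schwarz and \eqref{eq:gowers}, it gives
\[
1\ll\E_{a,a'}\big|\widehat{\Delta_{a-a'}F}(0)\big|\leq\|F\|_{U^{s+1}}^{2^s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:lower} and induction, it suffices to show that $\|f_N\|_{U^2}\to0$. Here we follow Daboussi's argument. Suppose $\|f_N\|_{U^2}\geq\delta$ for infinitely many $N$. For these $N$, the identity $\|f_N\|_{U^2}^4=\sum_\eta|\widehat{f_N}(\eta)|^4$ and Parseval's identity provide $\alpha_N\in[0,1)$ with
\begin{equation}\label{eq:linear}
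\Big|\sum_{n\leq N}f(n)e(n\alpha_N)\Big|\gg N.
\end{equation}
Lemma \ref{lem:katai} with $\Phi(n)=e(n\alpha_N)$ shows that $(q-p)\alpha_N$ is within $O(1/N)$ of an integer for some $p<q\ll1$. So $\alpha_N=\rho_N+O(1/N)$, where $\rho_N$ lies in a fixed finite set of rationals. For each $\rho$ in this set, aperiodicity gives $\sum_{n\leq x}f(n)e(n\rho)=o(x)$. By partial summation the sum in \eqref{eq:linear} is $o(N)$, a contradiction.
\end{proof}

\section{The structure theorem for $\Dzero$}\label{sec:structure}

\subsection{The subgroup of pretentious characters}\label{sub:H}

Let $f$ be a multiplicative function whose nonzero values lie on the unit circle $S^1$. Let $W$ be the countable group generated by these values, with the discrete topology. Let $K$ be its compact dual group, and $\nu$ the Haar probability measure on $K$. For $\gamma\in K$ set $\gamma(0):=0$ and $f_\gamma:=\gamma\circ f\in\cm$. Orthogonality of characters reads
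\begin{equation}\label{eq:orth}
\int_K\gamma(w)\,d\nu(\gamma)=1_{w=1}\qquad(w\in W\cup\{0\}).
\end{equation}
We will use the Steinhaus--Weil theorem \cite{Stromberg}: if $S\subset K$ is compact and $\nu(S)>0$, then $SS^{-1}$ is a neighbourhood of the identity.

\begin{Lemma}\label{lem:H}
The set $H:=\{\gamma\in K:f_\gamma\text{ is pretentious}\}$ is Borel. If $\nu(H)>0$, then $H$ is an open subgroup of $K$, and $f^k$ is tame, where $k$ is the index of $H$.
\end{Lemma}

\begin{proof}
For an integer $C\geq2$, let $H_C$ be the set of $\gamma$ such that $\D(f_\gamma,\chi n^{it})\leq C$ for some $\chi$ of modulus at most $C$ and some $|t|\leq C$. For each $\chi$ this distance is lower semicontinuous in $(\gamma,t)$, so $H_C$ is compact. Thus $H=\bigcup_CH_C$ is Borel. Moreover $H_C^{-1}=H_C$, and $H_CH_{C'}\subset H_{CC'}$ by \eqref{eq:triangle}.

Suppose $\nu(H)>0$. Then $H$ is a subgroup and some $H_{C_0}$ has positive measure, so $H_{C_0^2}$ is a neighbourhood of the identity. Hence $H$ is open, and therefore compact and of finite index $k$. It is covered by finitely many sets $\gamma H_{C_0^2}$ with $\gamma\in H$. Consequently $H=H_C$ for a single $C$.

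Let $\gamma\in H$, and let $\chi$ and $t$ be as in the definition of $H_C$. For each $j\in\N$ we have $\D(f_{\gamma^j},\chi^jn^{ijt})<\infty$ by \eqref{eq:triangle}. Since also $\gamma^j\in H_C$, the uniqueness of the parameter $t$ of a pretentious function gives $|jt|\leq C$. As $j$ is arbitrary, $t=0$.

It follows that for every $\gamma\in K$ there is $\chi$ of modulus at most $C$ with
\begin{equation}\label{eq:close}
\D(f_\gamma^k,\chi)\leq C,
\end{equation}
because $\gamma^k\in H$. Put $r:=C!$, so that $\chi(p)^r=1$ for $p>C$. By \eqref{eq:triangle},
\[
\sum_{p>C}\frac1p\Big(1-\Re\gamma\big(f(p)^{kr}\big)\Big)\leq(rC)^2\qquad\text{for all }\gamma\in K.
\]
Integrating over $K$ and using \eqref{eq:orth}, we find that $f(p)^{kr}=1$ outside a thin set. Finally, take $\gamma$ in \eqref{eq:close} to be the inclusion $W\to S^1$. This gives $\chi$ with $\D(f^k,\chi)\leq C$. Outside a thin set, $f(p)^k\ov{\chi(p)}$ is an $r$-th root of unity, so it either equals $1$ or contributes at least $(1-\cos\frac{2\pi}r)/p$ to $\D(f^k,\chi)^2$. Hence $f(p)^k=\chi(p)$ outside a thin set.
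\end{proof}

\begin{Proposition}\label{prop:main}
Let $f\colon\N\to\C$ be multiplicative, let $z\neq0$, and suppose that $E:=E(f,z)$ has positive upper density. Then there is $k\in\N$ such that $R:=E(f^k,z^k)$ is tame and $1_E-\frac1k1_R$ is uniform. In particular, $d(E)=d(R)/k$.
\end{Proposition}

\begin{proof}
The groups $\C\setminus\{0\}$ and $S^1$ are isomorphic as abstract groups, since both are divisible, have torsion subgroup $\Q/\Z$ and have the cardinality of the continuum. Applying an isomorphism to $z$ and to the nonzero values of $f$ changes none of the sets $E(f^k,z^k)$. So we may assume that we are in the setting above, and then $z\in W$. By \eqref{eq:orth},
\[
1_E(n)=\int_H\gamma\big(f(n)/z\big)\,d\nu(\gamma)+v(n),\qquad
v:=\int_{K\setminus H}\ov{\gamma(z)}\,f_\gamma\,d\nu(\gamma).
\]
For $\gamma\notin H$ the function $f_\gamma$ is uniform, by Corollary \ref{cor:aperiodic} and Theorem \ref{thm:B}. Minkowski's inequality and dominated convergence give
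\[
\|v\|_{U^s_{[N]}}\leq\int_{K\setminus H}\|f_\gamma\|_{U^s_{[N]}}\,d\nu(\gamma)\to0,
\]
so $v$ is uniform. In particular $v$ has mean zero. As $1_E$ does not, we must have $\nu(H)>0$.

By Lemma \ref{lem:H}, $H$ is an open subgroup of some index $k$, and $R$ is tame. The annihilator of $H$ in $W$ is dual to $K/H$. It is thus a subgroup of $S^1$ with $k$ elements, that is, the group of $k$-th roots of unity. Therefore $\int_H\gamma(w)\,d\nu(\gamma)=\frac1k1_{w^k=1}$ for $w\in W\cup\{0\}$, and $1_E=\frac1k1_R+v$. The last assertion follows by taking means, since $d(R)$ exists by Lemma \ref{lem:tame}(a).
\end{proof}

\subsection{A proof of Theorem \ref{thm:A}}

For uniqueness we need one more consequence of Proposition \ref{prop:main}.

\begin{Lemma}\label{lem:Drat}
A set $R\in\Drat$ of positive density is tame or is a zero set of density $1$. In either case $1_R$ is rationally almost periodic.
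\end{Lemma}

\begin{proof}
Write $R=E(g,w)$ with $g$ multiplicative and rationally almost periodic. If $w=0$, apply Lemma \ref{lem:tame}(c). Otherwise Proposition \ref{prop:main} provides $k$ such that $R^*:=E(g^k,w^k)$ is tame and $1_R-\frac1k1_{R^*}$ is uniform. The function $|g-w|$ is rationally almost periodic and vanishes on $R$, so $|g-w|1_{R^*}$ has mean zero by Lemma \ref{lem:orth}. But $|g-w|\geq|w||1-e(1/k)|$ on $R^*\setminus R$, a set of density $(k-1)d(R)$. This forces $k=1$, so $R=R^*$ is tame. The last assertion is Lemma \ref{lem:tame}(a) for tame sets and is trivial for sets of density $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(i) Write $E=E(f,z)$. If $z=0$, then $E$ lies in $\Drat$ and has a density by Lemma \ref{lem:tame}, and we take $R:=E$. If $z\neq0$, take $k$ and $R$ from Proposition \ref{prop:main}. Then $E\subset R\in\Drat$, and $d(R)1_E-d(E)1_R=d(R)\big(1_E-\frac1k1_R\big)$ is uniform.

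(ii) Let $d(E)\neq1$. The set $R$ just constructed is then tame, also when $z=0$. Suppose that $E$ is uniform relative to some $R'\in\Drat$ as well. By Lemma \ref{lem:Drat}, $1-1_{R'}$ is rationally almost periodic. Since $E\subset R'$, Lemma \ref{lem:orth} shows that
\[
\big(d(R)1_E-d(E)1_R\big)(1-1_{R'})=-d(E)1_{R\setminus R'}
\]
has mean zero. Exchanging the roles of $R$ and $R'$, we obtain $d(R\triangle R')=0$. If $R'$ is tame, then $R'=R$ by Lemma \ref{lem:tame}(b). If not, then $R'$ is a zero set of density $1$. In this case $d(R)=1$, and Lemma \ref{lem:tame}(b), applied to the tame sets $R$ and $\N$, gives $R=\N$. So $E$ is uniform, and $1\notin E$ because no zero set contains $1$. This proves uniqueness outside the exceptional case.

In the exceptional case $R'=\N$ is a tame choice, so $R=\N$, and by the above any other choice is a zero set of density $1$ containing $E$. Conversely, such a zero set $Z$ lies in $\Drat$ by Lemma \ref{lem:tame}(c), and
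\[
d(Z)1_E-d(E)1_Z=\big(1_E-d(E)\big)+d(E)1_{\N\setminus Z}
\]
is a sum of two uniform functions.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BKLR} V.~Bergelson, J.~Ku\l aga-Przymus, M.~Lema\'nczyk and F.~K.~Richter, \emph{A structure theorem for level sets of multiplicative functions and applications}, arXiv:1708.02613.

\bibitem{DD} H.~Daboussi and H.~Delange, \emph{On multiplicative arithmetical functions whose modulus does not exceed one}, J. London Math. Soc. (2) 26 (1982), 245--264.

\bibitem{Delange} H.~Delange, \emph{Sur les fonctions arithm\'etiques multiplicatives de module $\leq1$}, Acta Arith. 42 (1983), 121--151.

\bibitem{Elliott} P.~D.~T.~A.~Elliott, \emph{Probabilistic Number Theory I}, Springer, 1979.

\bibitem{Fra} N.~Frantzikinakis, \emph{Decomposition results for multiplicative actions and applications}, arXiv:2503.15175.

\bibitem{FH} N.~Frantzikinakis and B.~Host, \emph{Higher order Fourier analysis of multiplicative functions and applications}, J. Amer. Math. Soc. 30 (2017), 67--157.

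\bibitem{FH2} N.~Frantzikinakis and B.~Host, \emph{Multiple ergodic theorems for arithmetic sets}, Trans. Amer. Math. Soc. 369 (2017), 7085--7105.

\bibitem{FKM} N.~Frantzikinakis, O.~Klurman and J.~Moreira, \emph{Partition regularity of Pythagorean pairs}, Forum Math. Pi 13 (2025).

\bibitem{Gowers} W.~T.~Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. 11 (2001), 465--588.

\bibitem{GS} A.~Granville and K.~Soundararajan, \emph{Pretentious multiplicative functions and an inequality for the zeta-function}, in Anatomy of Integers, CRM Proc. Lecture Notes 46, Amer. Math. Soc., 2008, 191--197.

\bibitem{GTlin} B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. (2) 171 (2010), 1753--1850.

\bibitem{GTorbits} B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) 175 (2012), 465--540.

\bibitem{GTmob} B.~Green and T.~Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. (2) 175 (2012), 541--566.

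\bibitem{GTZ} B.~Green, T.~Tao and T.~Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. (2) 176 (2012), 1231--1372.

\bibitem{Katai} I.~K\'atai, \emph{A remark on a theorem of H.~Daboussi}, Acta Math. Hungar. 47 (1986), 223--225.

\bibitem{Peluse} S.~Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. 168 (2019), 749--774.

\bibitem{PP} S.~Peluse and S.~Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. 238 (2024), 865--903.

\bibitem{Ruzsa} I.~Z.~Ruzsa, \emph{General multiplicative functions}, Acta Arith. 32 (1977), 313--347.

\bibitem{Stromberg} K.~Stromberg, \emph{An elementary proof of Steinhaus's theorem}, Proc. Amer. Math. Soc. 36 (1972), 308.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
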